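# A uniform Hurwitz bound for components of fiber products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakovich bounded from below the genus of a component of the fiber product of two maps of compact Riemann surfaces. His bounds lose a factorial factor when the product is reducible, and for rational functions of comparable degrees they give nothing. Under a weaker hypothesis we prove that a component either has genus at most one or has genus at least an absolute constant times the degree of the relevant projection. We also classify the components whose genus is small compared with the degrees of both projections, without assuming irreducibility. Finally, we replace Pakovich's constant $1/84$ by the optimal constant $1/21$.

## 1. Introduction

A *curve* is a compact connected Riemann surface, and all maps are holomorphic and nonconstant. We write $\mathcal M(Z)$ for the function field of $Z$, and $N_f$ for the Galois closure of a map $f$. Consider a commutative diagram

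$$
\begin{array}{ccc}
E&\xrightarrow{\ U\ }&T\\
{\scriptstyle V}\downarrow&&\downarrow{\scriptstyle W}\\
R&\xrightarrow{\ P\ }&C
\end{array}
\qquad\qquad
\begin{array}{l}
n=\deg W,\quad m=\deg P,\\
k=\deg V,\quad l=\deg U=mk/n.
\end{array}
$$

We regard its function fields as subfields of $\mathcal M(E)$. The diagram is *reduced* if $\mathcal M(T)\mathcal M(R)=\mathcal M(E)$, that is, if $E$ is a component of the fiber product of $W$ and $P$. A reduced diagram is *minimal* if $\mathcal M(T)\cap\mathcal M(R)=\mathcal M(C)$. Any reduced diagram can be made minimal by changing $C$, without changing $E,U,V$.

Let $D$ be the curve whose function field is generated by the conjugates of $\mathcal M(T)$ over $\mathcal M(R)$. It depends only on $U$ and $V$, and both $N_V$ and $N_W$ dominate it. It is a component of the $k$-fold fiber power of $W$ lying off the big diagonal [P3, Lemma 3.4]. If the fiber product is irreducible, then $k=n$, $l=m$ and $D=N_W$.

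### Previous results

The best general lower bounds I know of are those of Pakovich [P3], which extend [P1, P2].

* If the fiber product is irreducible and $g(N_W)\ge2$, then
$$g(E)\ge (g(R)-1)(n-1)+1+m/84.\tag{P-I}$$
* If $k\geq 2$ and all components of the $k$-fold fiber power of $W$ off the big diagonal have genus at least two, then
$$g(E)\ge (g(R)-1)(k-1)+1+\frac{m}{n(n-1)\cdots(n-k+1)}.\tag{P-II}$$
* Call $W$ *tame* if all non-diagonal components of $W(x)=W(y)$ have genus at least two. For rational functions with $W$ tame and $k\ge2$,
$$g(E)>2-n+m/n!.\tag{P-III}$$

Fried [F] studies reducible products by means of Nielsen classes. Irreducible curves $W(x)=P(y)$ of genus at most one, with $W,P$ rational functions, are treated in [KLW, W]. For polynomials, see [AZ, BKN, Z]. For general rational functions, the problem of describing components of genus zero is described in [P4] as largely open.

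### New results

In the next three statements, $K$ is an absolute constant.

**Theorem 1.** *Consider a reduced diagram with $g(D)\ge2$.*

1. *If $g(E)\ge2$, then $g(E)\ge 1+\deg U/K$.*
2. *If $g(E)\le1$, then $\deg U\le K\deg V$.*

The hypotheses of each of (P-I), (P-II) and (P-III) imply $g(D)\geq 2$. The next theorem needs no such hypothesis.

**Theorem 2.** *If a reduced diagram satisfies $\min(k,l)>K\max(1,g(E)-1)$, then $g(E)\le1$. If the diagram is also minimal, then one of the following holds:*

* *(i) $g(N_W)\le1$;*
* *(ii) $g(N_P)\le1$;*
* *(iii) $T,R,C$ are rational and, in suitable coordinates, $W=x^a(1-x)^b$ and $P=c\,y^a(1-y)^b$, with $a,b$ coprime positive integers and $c\in\mathbb C^*$.*

I claim no novelty for the case of Theorem 2 concerning irreducible curves $W(x)=P(y)$ of genus at most one. The family (iii) is known; compare [AZ].

**Corollary 3.**

1. *For every reduced diagram with $g(D)\ge2$,*
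$$g(E)\ge (g(R)-1)(k-1)+1+\frac{m}{Kn}.$$
2. *Suppose the fiber product is irreducible and $g(N_W),g(N_P)\ge2$. Unless (iii) holds, $\max(m,n)\le K^2\max(1,g(E)-1)$.*

Thus the falling factorial in (P-II) is replaced by a linear function of $n$. Moreover, once $g(E)\ge 2$, Theorem 1 removes the negative terms that (P-I)–(P-III) have when $g(R)=0$.

The proofs are by contradiction and do not give a value of $K$. The following improvements of (P-I) and (P-III) are explicit.

**Theorem 4.**

1. *Suppose the fiber product is irreducible, $n\ge2$ and $g(N_W)\ge2$. Then*
$$g(E)\ge\begin{cases}3-n+m/21,& g(R)=0,\\ (g(R)-1)(n-4)+1+m/21,& g(R)\ge1.\end{cases}$$
*The coefficient $1/21$ is optimal: for one rational function $W$ of degree $7$ there are rational functions $P$ of unbounded degree satisfying these hypotheses with $g(E)=m/21-2$.*
2. *In a reduced diagram with $W$ tame and $k\ge2$,*
$$g(E)\ge1-\frac k2+\frac{km}{2n(n-1)}.$$

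For $g(R)\geq1$, (P-I) follows by averaging part 1 with the Riemann–Hurwitz bound $g(E)\ge n(g(R)-1)+1$, with weights $1/4$ and $3/4$.

Theorem 1(1) is optimal up to the value of $K$, in the following senses.

* For rational functions $g(E)\le(k-1)(l-1)$, so for fixed $W$ the growth in $l$ is at most linear.
* The genus two curves $x^2=f(y)h(y)^2$, with $f$ a squarefree sextic, show that the hypothesis on $D$ cannot be dropped.
* The rational curves (iii), with $c\ne1$ and $a+b$ large, show that the hypothesis $g(E)\geq 2$ cannot be dropped.

**Method.** We first show that small genus forces $W$ to be ramified almost like a Galois covering. For alternating and symmetric monodromy this is done by Neftin and Zieve [NZ], who credit the idea to Do and Zieve. We obtain it for arbitrary monodromy from an isoperimetric inequality, proved by the method of atoms of Mader and Watkins [M, Wa]. Permutations of bounded support then settle the case where $l/k$ is large. An intersection number computation on $\mathbb P^1\times\mathbb P^1$ handles the case of comparable degrees.

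## 2. Preliminaries

Put $\kappa(Z)=2g(Z)-2$. We use the following classical fact. A positive number of the form
$$2g-2+\sum_i(1-1/\nu_i),\qquad \nu_i\in\{2,3,\dots,\infty\},$$
is at least $1/42$. It is less than $1/21$ only for $g=0$ and the signatures $(2,3,7)$ and $(2,3,8)$, where it equals $1/42$ and $1/24$.

For $f:Z\to Z'$ with branch cycles $\sigma_z$, put
$$\mu(f)=\frac{\kappa(N_f)}{|\mathrm{Mon}(f)|}=\kappa(Z')+\sum_z\Big(1-\frac1{\operatorname{ord}\sigma_z}\Big).$$

Given a reduced diagram, choose a Galois covering $N\to C$ that factors through $E$, with group $G$. Write $T=N/G_0$ and $R=N/H$, so that $E=N/(G_0\cap H)$. Let $X=G/G_0$, and let $\Omega\subset X$ be the $H$-orbit of the trivial coset. Then $|X|=n$ and $|\Omega|=k$. The diagram is minimal if and only if $\langle G_0,H\rangle=G$.

For nonempty $S\subset X$, let $G_S$ be its pointwise stabilizer, and put
$$D_S=N/G_S,\qquad d_S=[G:G_S]/n,\qquad \varphi(S)=\kappa(D_S)/d_S .$$
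Thus $D_\Omega=D$, and $d_S$ is the degree of each coordinate projection $D_S\to T$. These objects can equally be computed with $N=N_W$.

Define a conjugation-invariant measure $\rho$ on $G$ by $\rho(1)=0$ and $\rho(\sigma)=|\mathrm{Fix}_N(\sigma)|/|G|$ for $\sigma\ne1$. For a subgroup $A\le G$, Riemann–Hurwitz gives
$$\lambda(A):=\frac{\kappa(N/A)}{[G:A]}=\frac{\kappa(N)}{|G|}-\rho(A).$$
In particular,
$$\varphi(S')-\varphi(S)=n\,\rho(G_S\setminus G_{S'})\ge0\qquad(S\subset S').\tag{1}$$

**Lemma 5.** *For nonempty $S\subset\Omega$, we have $l\,\varphi(S)\le |S|\,\kappa(E)+2k(|S|-1)$.*

*Proof.* Fix $x\in S$. For every $y\in\Omega$,
$$\rho(H\setminus G_y)=\lambda(H\cap G_y)-\lambda(H)=\frac{\kappa(E)-k\kappa(R)}{nl}\le\frac{\kappa(E)+2k}{nl}.$$
Also $\lambda(H\cap G_x)=\kappa(E)/(nl)$, and
$$\frac{\varphi(S)}n=\lambda(G_S)\le\lambda(H\cap G_S)\le\lambda(H\cap G_x)+\sum_{y\in S\setminus\{x\}}\rho(H\setminus G_y).\qquad\square$$

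**Lemma 6.** *If every nontrivial power of every branch cycle of $V$ moves at least $\gamma$ points, then*
$$\kappa(E)\ge(k-\gamma)\kappa(R)+\gamma\mu(V).$$

*Proof.* By Burnside's lemma, a branch cycle of order $j$ has at most $k-\gamma(1-1/j)$ cycles. So the total ramification of $V$ is at least $\gamma(\mu(V)-\kappa(R))$. $\square$

**Lemma 7.** *If a reduced diagram has $g(N_W)\le1$ and $g(E)\ge2$, then $k\le42\kappa(E)+5100$.*

*Proof.* Let $\tau\ne1$ be an element of $\mathrm{Mon}(W)$ with a fixed point on $N_W$. We claim that $\tau$ fixes at most $60$ points of $X$.

If $g(N_W)=0$, then $\mathrm{Mon}(W)$ is cyclic, dihedral, or of order at most $60$. In a faithful transitive action of a cyclic or dihedral group, a nontrivial element fixes at most two points. This gives the claim.

If $g(N_W)=1$, the centralizer of $\tau$ permutes the at most four fixed points of $\tau$ on $N_W$, with stabilizers of order at most six. So it has order at most $24$. In a transitive action, the number of fixed points of an element is at most the order of its centralizer. This again gives the claim.

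Nontrivial powers of branch cycles of $V$ are restrictions to $\Omega$ of such elements $\tau$. Also $\mu(V)\ge1/42$, since $g(E)\ge2$. For $k>60$, Lemma 6 with $\gamma=k-60$ gives $\kappa(E)\ge-120+(k-60)/42$. $\square$

## 3. Small genus forces almost Euclidean ramification

A *block* is a nonempty subset of $X$ any two of whose $G$-translates are equal or disjoint. For a symmetric function $p:X\times X\to[0,\infty)$, put
$$\partial S=\sum_{u\in S,\ v\notin S}p(u,v).$$
For $0<\eta\le1/2$, call $p$ an *$\eta$-kernel* if it is $G$-invariant, all its row sums equal $1$, and $\partial\Delta\ge\eta|\Delta|$ for every block $\Delta\ne X$.

**Lemma 8.** *Let $p$ be an $\eta$-kernel and $\omega=\lfloor1/(4\max p)\rfloor$. Then for all $S\subset X$,*
$$\partial S\ge\eta\min(|S|,\,n-|S|,\,\omega).$$

*Proof.* Let $s$ be this minimum; we may assume $s\ge1$. Call a set *admissible* if both it and its complement have at least $s$ elements. Choose an admissible $A$ with $\partial A$ least and, subject to this, with $|A|$ least. Then $|A|\le n/2$. It suffices to prove $\partial A\ge\eta s$.

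If $|A|\le2s$, then $\partial A\ge|A|(1-2s\max p)\ge s/2$.

Suppose $|A|>2s$, and let $A'$ be a translate of $A$. We use the standard cut inequalities
$$\partial(A\setminus A')+\partial(A'\setminus A)\le\partial A+\partial A',\qquad \partial(A\cap A')+\partial(A\cup A')\le\partial A+\partial A'.$$
If $|A\setminus A'|\ge s$, both differences are admissible. The first inequality and the choice of $A$ then give $A\cap A'=\varnothing$.

Otherwise $|A\cap A'|>s$, and $|X\setminus(A\cup A')|=n-2|A|+|A\cap A'|>s$. So $A\cap A'$ and $A\cup A'$ are admissible, and the second inequality gives $A=A'$.

Hence $A$ is a block, and $\partial A\ge\eta|A|\geq \eta s$. $\square$

**Conventions.** From now on we work with sequences of maps or diagrams. We suppress the index, discard finitely many terms, and pass to subsequences freely. Implied constants may depend on the sequence, but not on the index or on points of the curves.

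For $t\in T$, let $e_t$ be the multiplicity of $W$ at $t$. Let $\nu:C\to\{1,2,\dots,\infty\}$ be equal to $1$ outside a finite set, and put $\nu_t=\nu(W(t))$. Call $t$ a *cusp* if $\nu_t=\infty$. Call it *special* if $\nu_t<\infty$ and $e_t\ne\nu_t$. Let $s_T$ be the number of cusps. Riemann–Hurwitz reads
$$\kappa(T)=n\mu_\nu+\sum_{t\text{ special}}\Big(\frac{e_t}{\nu_t}-1\Big)-s_T,\qquad \mu_\nu:=\kappa(C)+\sum_z\Big(1-\frac1{\nu(z)}\Big).\tag{2}$$

A sequence of maps $W$ is *almost Euclidean*, with respect to functions $\nu$, if
$$n\to\infty,\qquad \mu_\nu=0,\qquad \sum_{t\text{ special}}e_t=O(1),\qquad s_T=O(1).$$
The condition $\mu_\nu=0$ means that either $g(C)=1$ and $\nu\equiv1$, or $g(C)=0$ and $\nu$ has one of the signatures
$$(2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6),\ (2,2,\infty),\ (\infty,\infty).$$
For such a sequence put
$$\alpha_T=\sum_{t\text{ special}}\frac{e_t-\gcd(e_t,\nu_t)}{\nu_t}.$$
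If $\alpha_T=0$, then $e_t\mid\nu_t$ at all non-cusps, so $\mu(W)\le\mu_\nu=0$. Hence
$$g(N_W)\ge2\ \Longrightarrow\ \alpha_T\ge1/6.\tag{3}$$

**Proposition 9.** *Fix $\eta$. Suppose a sequence of maps $W$ carries $\eta$-kernels $p$ with $\max p\to0$, and that $\varphi(\{u,v\})$ is uniformly bounded over pairs with $p(u,v)>0$. Then the sequence is almost Euclidean.*

*Proof.* We have $n\ge1/\max p\to\infty$, and $\kappa(T)=O(1)$ by (1). For $z\in C$ choose a branch cycle $\sigma_z$, and let $e_z(u)$ be the length of its cycle through $u\in X$.

Let $\mathcal O$ be the $G$-orbit of an ordered pair $(x,y)$, and put $S=\{x,y\}$. The total ramification of $D_S\to T$ is
$$d_S\big(\varphi(S)-\kappa(T)\big)=\sum_z\sum_{(u,v)\in \mathcal O}\Big(\frac1{e_z(u)}-\frac1{\operatorname{lcm}(e_z(u),e_z(v))}\Big).$$
Multiply by $p(x,y)$ and sum over all orbits. The numbers $p(x,y)d_S$ sum to $1$, so
$$\sum_z\sum_{u,v}p(u,v)\max\Big(0,\frac1{e_z(u)}-\frac1{e_z(v)}\Big)=O(1).$$
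Put $S_{z,j}=\{u:e_z(u)\le j\}$. The left side equals $\sum_z\sum_{j\ge1}\partial S_{z,j}/(j(j+1))$. Since $\omega\to\infty$, Lemma 8 gives
$$\sum_z\sum_{j\le100}\min\big(|S_{z,j}|,\,n-|S_{z,j}|\big)=O(1).\tag{4}$$

Let $\nu(z)$ be the least $j\le100$ with $|S_{z,j}|>n/2$, and let $\nu(z)=\infty$ if there is none. By (4), the multiplicities of the special points have bounded sum, and only boundedly many cusps have multiplicity at most $100$.

Let $b$ be the number of points with $\nu(z)=\infty$. Then $0\le s_T\le bn/100+O(1)$. By (2), $s_T=n\mu_\nu+O(1)$, so
$$-o(1)\le\mu_\nu\le b/100+o(1).$$
Since $\mu_\nu\ge b-2$, we get $b\le2$. Therefore $\mu_\nu<1/42$, and so $\mu_\nu\le0$. As $100!\,\mu_\nu$ is an integer, the lower bound forces $\mu_\nu=0$. Hence $s_T=O(1)$. $\square$

In a minimal diagram,
$$|\Omega\cap\Delta|\le k/2\quad\text{for every block }\Delta\ne X.\tag{5}$$
Indeed, let $x\in\Omega\cap\Delta$. The setwise stabilizer of $\Delta$ is a proper subgroup containing $G_x$, while $\langle G_x,H\rangle=G$. So some $h\in H$ satisfies $h\Delta\cap\Delta=\varnothing$, and $|\Omega\cap h\Delta|=|\Omega\cap\Delta|$.

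**Corollary 10.** *In a sequence of minimal diagrams with $k\to\infty$ and $g(E)+k=O(l)$, the maps $W$ are almost Euclidean.*

*Proof.* Put
$$p(u,v)=\frac{\#\{\sigma H\in G/H:\ u,v\in\sigma\Omega\}}{kl}.$$
Each $u$ lies in $\sigma\Omega$ for exactly $l$ cosets. So the row sums equal $1$, and $p\le1/k$. By (5), $p$ is a $\frac12$-kernel. By Lemma 5, $\varphi$ is bounded on its support. Apply Proposition 9. $\square$

## 4. Unbalanced degrees

**Lemma 11.** *Let $W$ be an almost Euclidean sequence with $g(N_W)\ge2$. There are a constant $\varepsilon>0$ and symmetric $G$-invariant functions $w:X\times X\to[0,\infty)$, with bounded row sums, such that*
$$\varphi(S\cup\{y\})\ge\varphi(S)+\varepsilon-\sum_{x\in S}w(x,y)$$
*for all nonempty $S\subset X$ and all $y\in X$.*

*Proof.* Take $N=N_W$. By (3), there is a point $z$ with $\nu(z)\le6$ and $\tau:=\sigma_z^{\nu(z)}\ne1$. The order $j$ of $\sigma_z$ is bounded, and so is the number $q\geq2$ of points of $X$ moved by $\tau$.

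Each of the $|G|/j$ points of $N$ over $z$ is fixed by a conjugate of $\tau$. So the conjugacy class of $\tau$ has $\rho$-measure at least $1/j$.

Let $\tau'$ be a uniformly random conjugate of $\tau$. It moves any given point of $X$ with probability $q/n$. Put
$$w(x,y)=\frac nj\Pr[\tau'\text{ moves both }x\text{ and }y].$$
The row sums of $w$ equal $q^2/j$. By (1),
$$\varphi(S\cup\{y\})-\varphi(S)\ge\frac nj\Pr[\tau'\in G_S\setminus G_y]\ge\frac qj-\sum_{x\in S}w(x,y).\qquad\square$$

**Proposition 12.** *There is no sequence of minimal diagrams with $k\to\infty$, $g(E)+k=o(l)$ and $g(N_W)\ge2$.*

*Proof.* Corollary 10 and Lemma 11 would apply to such a sequence. For $S\subset\Omega$ of bounded size, averaging over $y\in\Omega$ gives a point $y$ with $\sum_{x\in S}w(x,y)=O(1/k)$.

Fix $J$. Starting from one point and adding points in this way, we obtain $S\subset\Omega$ with $|S|\le J$ and
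$$\varphi(S)\ge-2+(J-1)\varepsilon-o(1).$$
But Lemma 5 gives $\varphi(S)\le o(1)$. For large $J$ this is a contradiction. $\square$

## 5. Comparable degrees

Call a sequence of reduced diagrams *critical* if:

* $k\to\infty$, $l\asymp k$, and $g(E)=o(k)$;
* $W$ and $P$ are almost Euclidean with respect to the same $\nu$;
* $\alpha_T>0$ and $\alpha_R>0$.

Here $e_r,\nu_r,s_R,\alpha_R$ are defined for $P$ as they were for $W$. Minimality is not assumed.

In this section $(t,r)$ denotes a point of the reduced curve $Z=\{W(t)=P(r)\}\subset T\times R$. Put $h_{tr}=\gcd(e_t,e_r)$. In suitable local coordinates at $(t,r)$, the curve $Z$ is $u^{e_t}=v^{e_r}$. It has $h_{tr}$ branches
$$u^{e_t/h_{tr}}=\zeta v^{e_r/h_{tr}},\qquad \zeta^{h_{tr}}=1,$$
and any two of them meet with multiplicity $e_te_r/h_{tr}^2$.

The curve $E$ is the normalization of a component $Z_1$ of $Z$. Let $s_{tr}\le h_{tr}$ be the number of branches at $(t,r)$ belonging to $Z_1$. At the corresponding points of $E$, the maps $V$ and $U$ have multiplicities $e_t/h_{tr}$ and $e_r/h_{tr}$. Thus
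$$\sum_t s_{tr}\frac{e_t}{h_{tr}}=k\quad\text{for each }r,\qquad \sum_r s_{tr}\frac{e_r}{h_{tr}}=l\quad\text{for each }t.\tag{6}$$
Let $s_E$ be the sum of $s_{tr}$ over pairs of cusps.

**Lemma 13.** *In a critical sequence, $s_E=l\alpha_T+k\alpha_R+o(k)$. In particular, $\nu$ has signature $(\infty,\infty)$ or $(2,2,\infty)$.*

*Proof.* We have $\kappa(E)=k\kappa(R)+\sum s_{tr}(e_t/h_{tr}-1)$. We split the sum using (6).

* Pairs of cusps contribute $ks_R-s_E$.
* Pairs of non-special non-cusps contribute $0$.
* Pairs of special points contribute $O(1)$.
* Fix a special $t$ and put $h=\gcd(e_t,\nu_t)$. The sum of $s_{tr}$ over non-special $r$ is $lh/\nu_t+O(1)$. These pairs contribute $l(e_t-h)/\nu_t+O(1)$.
* Likewise, a special $r$ paired with the non-special $t$ contributes $k\big(1-\gcd(e_r,\nu_r)/\nu_r\big)+O(1)$.

Substituting (2) for $\kappa(R)$ gives $\kappa(E)=l\alpha_T+k\alpha_R-s_E+O(1)$, which proves the formula. Since $\alpha_T,\alpha_R\ge1/6$, we get $s_E>0$. So $\nu$ takes the value $\infty$. $\square$

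**Proposition 14.** *A critical sequence of signature $(\infty,\infty)$ has a subsequence in which $T$ and $R$ are rational, $s_T=s_R=3$, and in suitable coordinates $W=x^a(1-x)^b$ and $P=c\,y^a(1-y)^b$ with $a,b\ge1$.*

*Proof.* Let $0,\infty\in C=\mathbb P^1$ be the points where $\nu=\infty$. By symmetry we may assume $n\le m$. Note that $m/n=l/k$ is bounded.

**Step 1: $T$ and $R$ are rational.** By (2), $\alpha_T=\kappa(T)+s_T$ and $\alpha_R=\kappa(R)+s_R$. These are positive integers. Since $s_E\le ls_T$, Lemma 13 gives $l\kappa(T)+k\alpha_R\le o(k)$. Hence $g(T)=0$, and in the same way $g(R)=0$. Therefore $s_T=\alpha_T+2$ and $s_R=\alpha_R+2$.

**Step 2: $Z_1$ has nearly its proportional share of the branches at each pair of cusps.** Put $\theta=k/n=l/m$ and $\theta_{tr}=s_{tr}/h_{tr}$. Let $Z_2=Z-Z_1$. Computing $Z_1\cdot Z_2$ on $\mathbb P^1\times\mathbb P^1$ globally and locally gives
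$$2\theta(1-\theta)mn=k(m-l)+l(n-k)=\sum_{(t,r)}e_te_r\,\theta_{tr}(1-\theta_{tr}).\tag{7}$$
A pair of non-cusps contributes only if $h_{tr}>1$, which requires both points to be special. So the non-cusps contribute $O(1)$ in total.

Over each of $0$ and $\infty$ we have $\sum e_te_r=mn$ and, by (6), $\sum e_te_r\theta_{tr}=\theta mn$. Hence, by (7),
$$\sum_{\text{cusps}}e_te_r(\theta_{tr}-\theta)^2=2\theta(1-\theta)mn-\sum_{\text{cusps}}e_te_r\theta_{tr}(1-\theta_{tr})=O(1).$$
Since $h_{tr}^2\le e_te_r$, it follows that $s_{tr}=\theta h_{tr}+O(1)$ for each pair of cusps. Dividing the formula of Lemma 13 by $\theta$, we obtain
$$\sum_{\text{cusps}}h_{tr}=m\alpha_T+n\alpha_R+o(n).$$
For $z\in\{0,\infty\}$ put $\delta_z=\sum_{(t,r)\text{ over }z}(e_t-h_{tr})$, a sum of nonnegative terms. The sum of $e_t$ over all pairs of cusps is $ns_R=n(\alpha_R+2)$. So
$$m\alpha_T+\delta_0+\delta_\infty=2n+o(n).\tag{8}$$

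**Step 3: two arithmetic facts.** Pass to a subsequence in which the number of cusps of each map over each of $0,\infty$ is constant, and label the cusps. Consider the numbers $m,n$ and the cusp multiplicities. All are $O(n)$. We may assume that the gcd of any two of them, possibly equal, is either $o(n)$ or $\asymp n$.

Write $u\sim v$ if $\gcd(u,v)\asymp n$, and call $u$ *large* if $u\sim u$. For large numbers, $u\sim v$ means that $u/v$ takes finitely many values along the sequence. So $\sim$ is an equivalence relation on the large numbers, and the gcd of a whole class is $\asymp n$. In particular, $m\sim n$ and $m/n\to1$ together imply $m=n$.

**(F1)** *Not all cusp multiplicities of $W$ and $P$ are $\sim n$.*

Otherwise their gcd $h$ is $\asymp n$, and $W=W_1^h$, $P=P_1^h$ for rational functions $W_1,P_1$. Then $Z_1$ lies in a curve $W_1(x)=\zeta P_1(y)$. This gives $k\le n/h=O(1)$, a contradiction.

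**(F2)** *Suppose $\delta_z=o(n)$, and either $m\sim n$ or $m/n\to1$. Then $m\sim n$, and all multiplicities of $W$ and $P$ over $z$ are $\sim n$.*

We have $e_t-h_{tr}\ge e_t/2$ unless $e_t\mid e_r$. So each large $e_t$ over $z$ divides every $e_r$ over $z$, and hence divides $m$. There is at least one large $e_t$. Thus the large $e_t$ over $z$, all $e_r$ over $z$, and $m$ have a common divisor $h\asymp n$.

Let $n'=n-o(n)$ be the sum of the large $e_t$ over $z$. If $m/n\to1$, then $m-n'=o(n)$ is divisible by $h$, so $m=n'\le n\le m$. If $m\sim n$, then $n-n'=o(n)$ is divisible by $\gcd(h,n)\asymp n$. In both cases $n'=n$, which proves (F2).

**Step 4: solving (8).** If $\alpha_T\ge2$, then (8) gives $m/n\to1$ and $\delta_0,\delta_\infty=o(n)$. Then (F2) contradicts (F1).

So $\alpha_T=1$ and $s_T=3$. After possibly exchanging $0$ and $\infty$, the function $W$ has one pole and two zeros, the zeros having multiplicities $a,b$ with $a+b=n$. Let $p_i$ and $q_j$ be the multiplicities of the poles and zeros of $P$. Then
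$$\delta_\infty=\sum_i\big(n-\gcd(n,p_i)\big),\qquad \delta_0=\sum_j\big(a-\gcd(a,q_j)\big)+\sum_j\big(b-\gcd(b,q_j)\big),$$
and (8) becomes
$$(m-n)+\delta_0+\delta_\infty=n+o(n).\tag{9}$$

*Every $p_i\sim n$, and hence $m\sim n$.* Suppose $p_1\not\sim n$. Its term in $\delta_\infty$ is $n-o(n)$. By (9), $m/n\to1$, $\delta_0=o(n)$, and $n$ divides all other $p_i$. By (F2), $m=n$. Then $n$ divides $p_1$, a contradiction.

*We have $\gcd(a,b)=\gcd(a,n)=\gcd(b,n)=o(n)$.* Otherwise $a\sim b\sim n$. By (F1), some $q_j\not\sim n$. Since $\sum q_j=m\sim n$, there are at least two such $j$. Each contributes $n-o(n)$ to $\delta_0$, contradicting (9).

*The zeros of $P$ have multiplicities $a,b$.* Since $m\sim n$, we have $m\not\sim a$ and $m\not\sim b$. So some $q_j\not\sim a$, and some $q_{j'}\not\sim b$. Hence $\delta_0\ge a+b-o(n)$. Now (9) gives $m=n$, $\delta_\infty=o(n)$ and $\delta_0=n+o(n)$. In particular, $P$ has a single pole and $J=s_R-1\ge2$ zeros.

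Since $a\not\sim b$, for each $j$ at least one of $\gcd(a,q_j)$ and $\gcd(b,q_j)$ is $o(n)$. So the relation $\delta_0=n+o(n)$ says that
$$\sum_j\max\big(\gcd(a,q_j),\gcd(b,q_j)\big)=(J-1)n+o(n).$$
The $j$-th term is at most $q_j$, and $\sum q_j=n$. Hence $J=2$, and the $j$-th term equals $q_j-o(n)$. The larger multiplicity $q_1\ge n/2$ therefore divides $a$ or $b$. Both are less than $2q_1$, so $\{q_1,q_2\}=\{a,b\}$.

Placing the zeros and the pole of each function at $0,1,\infty$, and scaling the coordinate on $C$, completes the proof. $\square$

## 6. Proof of Theorem 2

We first show that there is a constant $K_0$ such that every minimal diagram with $\min(k,l)>K_0(g(E)+1)$ satisfies (i), (ii) or (iii).

Suppose not. Then there is a sequence of minimal diagrams with $g(E)+1=o(\min(k,l))$ satisfying none of the three. By symmetry assume $k\le l$. Proposition 12 gives $l=O(k)$. Apply Corollary 10 to the diagram and to its transpose. Both $W$ and $P$ are almost Euclidean, with respect to functions $\nu_W$ and $\nu_P$.

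These functions coincide. Indeed, let $E_z$ be the fiber of $E\to C$ over $z$. The total ramification of $U$ is at most $\kappa(E)+2l=O(l)$. So, uniformly in $z$,
$$\frac{|E_z|}{nl}=\frac{|W^{-1}(z)|}{n}+O(1/n)=\frac1{\nu_W(z)}+O(1/n).$$
In the same way, this number equals $1/\nu_P(z)+O(1/m)$. Both functions take values in $\{1,2,3,4,6,\infty\}$, so $\nu_W=\nu_P=:\nu$.

By (3), the sequence is critical. Lemma 13 leaves two cases.

**Signature $(\infty,\infty)$.** Proposition 14 applies. Put $h=\gcd(a,b)$. Then $W=W_1^h$ and $P=P_1^h$, and $W_1(x)=\zeta P_1(y)$ on $E$ for some root of unity $\zeta$. Minimality forces $h=1$. So (iii) holds, a contradiction.

**Signature $(2,2,\infty)$.** Let $C'\to C$ be the double covering branched at the two points where $\nu=2$. Define $E',T',R'$ by taking composita with $\mathcal M(C')$. This gives a reduced diagram over $C'$, with degrees $k'\in\{k,k/2\}$ and $l'\in\{l,l/2\}$. Put $\nu'=\infty$ at the two points of $C'$ over the point where $\nu=\infty$, and $\nu'=1$ elsewhere.

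By Abhyankar's lemma, a point of $T'$ over a non-cusp $t$ has multiplicity $e_t/\gcd(e_t,\nu_t)$ over $C'$. The same holds for $R'$. So both new maps are almost Euclidean for $\nu'$, with $\alpha_{T'},\alpha_{R'}>0$.

The map $E'\to E$ can be branched only over pairs $(t,r)$ with $\nu=2$ and both $e_t,e_r$ odd. These are pairs of special points, so there are $O(1)$ branch points. Hence $g(E')=o(k)$.

The new sequence is therefore critical, and Proposition 14 gives $s_{T'}=s_{R'}=3$. The map $T'\to T$ has degree at most two and is unramified over the cusps. Since $s_{T'}$ is odd, $T'=T$. Likewise $R'=R$. Thus $\mathcal M(C')\subset\mathcal M(T)\cap\mathcal M(R)$, contradicting minimality.

This proves that $K_0$ exists.

It remains to bound $\min(k,l)$ when $g(E)\ge2$ and one of (i)–(iii) holds. In cases (i) and (ii), Lemma 7 gives $\min(k,l)\le5184\,(g(E)-1)$.

In case (iii), $E$ is rational. To see this, put $u=x/y$ and $v=(1-x)/(1-y)$, so that $u^av^b=c$. If $u=v$ on $E$, then $x=y$. Otherwise $y=(v-1)/(v-u)$ and $x=uy$, so $E$ is birational to the rational curve $u^av^b=c$.

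Every reduced diagram can be made minimal, and $g+1\le3\max(1,g-1)$. So Theorem 2 holds for every $K\ge K_1:=\max(3K_0,5184)$. $\square$

## 7. Proofs of Theorem 1 and Corollary 3

We claim that there is a constant $K_2$ such that, for all reduced diagrams,
$$g(D)\ge2\ \Longrightarrow\ l\le K_2\,(g(E)+k).\tag{10}$$

Suppose not. Then there is a sequence of minimal diagrams with $g(D)\ge2$ and $g(E)+k=o(l)$. Since $g(N_W)\ge g(D)\ge2$, Proposition 12 shows that $k$ is bounded. We may take $k$ constant and label the elements of $\Omega$. By Lemma 5,
$$\varphi(S)\le o(1)\quad\text{for all nonempty }S\subset\Omega.\tag{11}$$

We may assume that for all $x,y\in\Omega$, the degree $d_{\{x,y\}}=|G_xy|$ is either bounded or tends to infinity. Call $x,y$ *close* in the first case. We have $d_{S\cup S'}\le d_Sd_{S'}$ whenever $S\cap S'\ne\varnothing$. So closeness is an equivalence relation, and $d_S$ is bounded for each class $S$.

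**One class.** Then $\varphi(\Omega)\ge2/d_\Omega$ is bounded away from zero, contradicting (11).

**Two classes $S_1,S_2$.** The maps $D\to D_{S_1}$ and $D\to D_{S_2}$ form a reduced diagram over $C$. Their degrees $d_\Omega/d_{S_i}$ are $\asymp d_\Omega$. Since $g(D)\ge2$, Theorem 2 gives $d_\Omega=O(\kappa(D))$. This again contradicts (11).

**At least three classes.** Let $\mathcal P$ be the set of ordered pairs in $\Omega$ that are not close, and put
$$p=\frac1{|\mathcal P|}\sum_{(x,y)\in\mathcal P}\frac{\mathbf 1_{G\cdot(x,y)}}{d_{\{x,y\}}}.$$
This function is symmetric and $G$-invariant, its row sums equal $1$, and $\max p\to0$.

Let $\Delta\ne X$ be a block. By (5), $\Omega$ is not contained in one translate of $\Delta$. The pairs in $\mathcal P$ form a connected graph on $\Omega$, so one of them has its two members in different translates. The same then holds for every pair in its $G$-orbit. Hence $\partial\Delta\ge|\Delta|/k^2$, and $p$ is a $k^{-2}$-kernel.

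By (11) and Proposition 9, $W$ is almost Euclidean, so Lemma 11 applies. The function $w(x,\cdot)$ is constant on $G_xy$ and has bounded sum. Therefore $w(x,y)=O(1/d_{\{x,y\}})$. Taking $x_1,x_2,x_3$ in three different classes, we get
$$\varphi(\{x_1,x_2,x_3\})\ge-\frac2{d_{\{x_1,x_2\}}}+\varepsilon-w(x_1,x_3)-w(x_2,x_3)=\varepsilon-o(1).$$
This contradicts (11), and proves (10).

**Proof of Theorem 1.** If $g(E)\le1$, then (10) gives $l\le2K_2k$.

If $g(E)\ge2$, Theorem 2 gives $\min(k,l)\le K_1(g(E)-1)$. If the minimum is $l$, we are done. If it is $k$, then (10) gives $l\le K_2(K_1+2)(g(E)-1)$. So we may take $K=\max(K_1,K_2(K_1+2))$. $\square$

**Proof of Corollary 3.** (1) If $g(E)\ge2$, average the inequalities $g(E)-1\ge k(g(R)-1)$ and $g(E)-1\ge l/K$ with weights $1-1/k$ and $1/k$, and use $l/k=m/n$.

If $g(E)\le1$, then $V$ is not Galois, because $N_V$ dominates $D$. Hence $k\ge3$. Also $g(R)=0$, since maps between tori are Galois. By Theorem 1(2), the asserted lower bound is at most $3-k\le0$.

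(2) An irreducible fiber product gives a minimal diagram with $k=n$ and $l=m$. Theorem 1 applies both to it and to its transpose. If $g(E)\ge2$, it gives $\max(m,n)\le K(g(E)-1)$. If $g(E)\le1$, it gives $\max(m,n)\le K\min(m,n)$, and Theorem 2 gives $\min(m,n)\le K$ unless (iii) holds. $\square$

## 8. Proof of Theorem 4

**The bound in part 1.** Here $\Omega=X$, and the branch cycles of $V$ are conjugates of powers of branch cycles of $W$. Since $N_V$ dominates $N_W$, we have $\mu(V)\ge m\mu(W)$. We show that Lemma 6 applies with some $\gamma\in\{2,3,4\}$ satisfying $\gamma\mu(W)\ge2/21$.

If $\mu(W)\ge1/21$, take $\gamma=2$. Otherwise $C=\mathbb P^1$, and $W$ has three branch cycles, of orders $(2,3,8)$ or $(2,3,7)$. Their indices sum to at least $2n-2$, and a permutation of order $j$ has index at most $n(1-1/j)$.

* *Orders $(2,3,8)$.* Here $n\ge8$, and nontrivial powers of the last two branch cycles move at least three points. If the involution were a transposition, then $2n-2\le1+2n/3+7n/8$, forcing $n<8$. So we may take $\gamma=3$.
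* *Orders $(2,3,7)$.* Here $n\ge7$. The involution is even, so it moves at least four points. If the second branch cycle were a $3$-cycle, then $2n-2\le n/2+2+6n/7$, forcing $n<7$. So we may take $\gamma=4$.

Lemma 6 now gives $g(E)-1\ge(n-\gamma)(g(R)-1)+m/21$, which implies both bounds.

**Optimality.** The simple groups $\mathrm{PSL}_2(7)$ and $\mathrm{PSL}_2(13)$ are quotients of the $(2,3,7)$ triangle group [Mac]. Their actions on $7$ and $14$ points give rational functions $W$ and $P_0$ branched over $0,1,\infty$, with cycle types
$$W:\ (1^32^2,\ 1^13^2,\ 7),\qquad P_0:\ (1^22^6,\ 1^23^4,\ 7^2).$$
Precompose $P_0$ with the cyclic cubic covering branched at its two unramified points over $1$. This gives a rational function of degree $42$ with types $(1^62^{18},\,3^{14},\,7^6)$.

Now repeatedly precompose with a double covering branched at two of the $f$ unramified points over $0$. Each step replaces $(m,f)$ by $(2m,2f-4)$. We obtain rational functions $P$ of degrees $m=42\cdot2^j$ with $f=m/21+4$.

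The only nonabelian composition factor of $\mathrm{Mon}(P)$ is $\mathrm{PSL}_2(13)$. So the Galois closures of $P$ and $W$ are linearly disjoint, and the fiber product is irreducible. The map $V$ is branched exactly over these $f$ points, with type $1^32^2$ over each. Hence $2g(E)-2=-14+2f$, that is, $g(E)=m/21-2$.

**Part 2.** Let $S\subset\Omega$ have two elements. Then $d_S\le n-1$, and $\kappa(D_S)\ge2$ by tameness. Lemma 5 gives $2l/(n-1)\le2\kappa(E)+2k$. Substituting $l=km/n$ gives the claim. $\square$

## References

[AZ] R. Avanzi, U. Zannier, *The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$*, Compositio Math. 139 (2003).

[BKN] A. Behajaina, J. König, D. Neftin, *The Davenport–Lewis–Schinzel problem on the reducibility of $f(X)-g(Y)$*, arXiv:2603.27728.

[F] M. D. Fried, *Taming genus 0 (or 1) components on variables-separated equations*, arXiv:2208.09533.

[KLW] K. Kallal, M. Lipman, F. Wang, *Equal compositions of rational functions*, MIT PRIMES, 2015.

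[M] W. Mader, *Minimale $n$-fach kantenzusammenhängende Graphen*, Math. Ann. 191 (1971).

[Mac] A. M. Macbeath, *Generators of the linear fractional groups*, Proc. Sympos. Pure Math. 12 (1969).

[NZ] D. Neftin, M. E. Zieve, *Monodromy groups of indecomposable coverings of bounded genus*, arXiv:2403.17167.

[P1] F. Pakovich, *On algebraic curves $A(x)-B(y)=0$ of genus zero*, arXiv:1505.01007.

[P2] F. Pakovich, *Tame rational functions: decompositions of iterates and orbit intersections*, J. Eur. Math. Soc. 25 (2023), 3953–3978.

[P3] F. Pakovich, *Lower bounds for genera of fiber products*, arXiv:2201.08231.

[P4] F. Pakovich, *On intersections of function fields*, arXiv:2603.29609.

[W] F. Wang, *Functional equations in complex analysis and number theory*, MIT PRIMES, 2016.

[Wa] M. E. Watkins, *Connectivity of transitive graphs*, J. Combin. Theory 8 (1970).

[Z] M. E. Zieve, *The functional equation $f(P)=g(Q)$ in dynamics, number theory, analysis and algebraic geometry*, colloquium slides on joint work, Stony Brook, 2013.
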